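\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Si}{\Sigma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The Riemannian volume in large rank]{The Riemannian volume of the
moduli space of flat connections on a nonorientable 2-manifold in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Riemannian volume of the moduli space of flat $SU(N)$
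connections on a closed nonorientable 2-manifold with Witten's volume, as
$N\to\infty$. The genus is at least four and the metric is arbitrary. The
density of the first volume with respect to the second converges in law to an
explicit random product over the one-sided closed geodesics. After removal of a
set that carries a fraction at most $e^{-\sqrt N}$ of Witten's volume, the
ratio of the two volumes converges to an explicit Euler product.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space of flat connections on a closed 2-manifold carries two natural
volumes. Witten's volume \cite{W} is defined by Reidemeister torsion. It is a
topological invariant, and is given by a sum over the irreducible
representations of the structure group. The Riemannian volume comes from the
$L^2$ metric on harmonic 1-forms. The two agree when the 2-manifold is
orientable. Otherwise, as Witten observed, they differ by a ratio of
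determinants of Laplacians. Ho and Jeffrey \cite{HJ} took up the problem of
finding the Riemannian volume and evaluating this ratio. They used metrics in
which the crosscaps are made from geodesic triangles, treated the summands of
the connected sum separately, and obtained Witten's formula multiplied by one
factor for each crosscap.

Here we work with the $L^2$ metric of the closed 2-manifold itself, and evaluate
Witten's ratio for every metric in the limit of large rank.

Let $\Si$ be the connected sum of $k\ge4$ projective planes, with a Riemannian
metric. The $L^2$ norm of a 1-form is conformally invariant, so we may take the
metric to be hyperbolic. Let $\M_N$ be the manifold of conjugacy classes of
irreducible representations $\rho:\pi_1\Si\to SU(N)$ with
$H^2(\Si;\Ad\rho)=0$. Write $\vol_R$ and $\vol_W$ for the Riemannian measure and
Witten's measure on $\M_N$, and put
\[
\mu=\frac{\vol_W}{\vol_W(\M_N)},\qquad R=\frac{d\vol_R}{d\vol_W}.
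\]
Let $\mathcal I$ be the set of pairs $i=(\gamma,j)$, where $\gamma$ is an
unoriented primitive one-sided closed geodesic, not necessarily simple, and $j$
is an odd positive integer. Put
\[
j_i=j,\qquad \ell_i=j\,\ell(\gamma),\qquad \beta_i=\frac{2}{e^{\ell_i}+1}.
\]

\begin{thm}\label{main}
Let $\M_N'=\{R\le e^{\sqrt N}\}\subset\M_N$. The following hold as
$N\to\infty$.
\begin{enumerate}
\item[(a)] Under $\mu$, the density $R$ converges in law to
\[
R_\infty=\prod_{i\in\mathcal I}
\exp\Bigl(\beta_i\bigl(|\xi_i|^2-1/j_i\bigr)\Bigr),
\]
where the $\xi_i$ are independent standard complex Gaussian variables.
\item[(b)] For large $N$ we have $\mu(\M_N\setminus\M_N')\le e^{-\sqrt N}$, and
\[
\frac{\vol_R(\M_N')}{\vol_W(\M_N)}\longrightarrow
\mathcal Z(\Si):=\prod_{\gamma}\ \prod_{j\ \mathrm{odd}}
\coth\frac{j\ell(\gamma)}2\,
\exp\Bigl(-\frac{2}{j(e^{j\ell(\gamma)}+1)}\Bigr).
\]
\item[(c)] Under the normalized Riemannian measure on $\M_N'$, the Wilson loops
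$\tr\rho(\delta)$ of distinct unoriented closed geodesics converge jointly to
independent centered complex Gaussian variables. If $\delta$ is the $j$-th power
of a primitive geodesic, the variance is $j$ when $\delta$ is two-sided and
$j\coth(\ell(\delta)/2)$ when $\delta$ is one-sided.
\end{enumerate}
\end{thm}

Each factor of $\mathcal Z(\Si)$ equals $e^{-\beta_i/j_i}/(1-\beta_i)>1$, and the
product converges. In particular
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac{\vol_R(\M_N)}{\vol_W(\M_N)}\ge\mathcal Z(\Si)>1 .
\end{equation}
We expect the ratio in (\ref{lower}) to converge to $\mathcal Z(\Si)$, but we do
not prove this. The missing step is to show that the exceptional set
$\M_N\setminus\M_N'$ is also negligible for the Riemannian volume.

Theorem \ref{main} is an analogue of the strong Szeg\H{o} limit theorem, whose
probabilistic content is that traces of powers of a Haar unitary matrix are
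asymptotically Gaussian \cite{DS,Jo}. This was extended to words in free groups
in \cite{Ra,MSS}. For closed orientable surfaces, Magee \cite{Ma} proved that
the expected trace of a fixed nontrivial loop is bounded in $N$, and Dahlqvist
\cite{Da} found the large $N$ limit of Wilson loops for the Yang-Mills measure.
Both use expansions in characters. Since $\log R$ is a sum over all one-sided
loops which does not converge absolutely, we need to control loops whose length
grows with $N$, together with exponential moments. We do this by integration by
parts, in the tradition of the loop equations of \cite{MM} and of \cite{Ha}. The
new ingredient is a family of vector fields which preserve the surface relation
exactly and move only one side of a separating curve. The loop equations they
give can be solved by induction on the number of crossings with that curve.

The article is organized as follows. In Section 2 we express Witten's measure
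through Haar measure and the density $R$ through Wilson loops. In Section 3 we
derive the loop equations and deduce a Gaussian integration by parts formula.
Theorem \ref{main} is proved in Section 4. An orbital integral is computed in
Appendix A.

\section{Volumes on the moduli space}

\subsection{Preliminaries}
Let $G=SU(N)$, and give its Lie algebra $\g$ the inner product $-\tr(uv)$.
Positive constants $C,c$ may depend on $\Si$ and its metric, but not on $N$. We
assume throughout that $N$ is large. A quantity is \emph{polylogarithmic} if it
is bounded by a fixed power of $\log N$.

Let $F$ be the free group on $a_1,\dots,a_k$, and put
\[
F_1=\langle a_1,a_2\rangle,\quad F_2=\langle a_3,\dots,a_k\rangle,\quad
c_1=a_1^2a_2^2,\quad c_2=a_3^2\cdots a_k^2 .
\]
Then $\pi=\pi_1\Si$ is the quotient of $F$ by the relator $r=c_1c_2$. It is the
product of $F_1$ and $F_2$ amalgamated along $c_1=c_2^{-1}$. We give $a_1,a_2$
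length $k-2$ and the other generators length $2$, so that $c_1$ and $c_2$ have
the same length. Word length is denoted by $|\cdot|$.

We say that a word
\begin{equation}\label{word}
w=x_1y_1\cdots x_my_m,\qquad x_l\in F_1,\quad y_l\in F_2,
\end{equation}
has $m$ \emph{pairs}, and that an element of $F_1$ or $F_2$ has no pairs. The
word (\ref{word}) is \emph{reduced} if $m\ge1$, no $x_l$ is a power of $c_1$,
and no $y_l$ is a power of $c_2$. By cyclic permutation and the substitutions
$c_1^n\leftrightarrow c_2^{-n}$, any word can be turned into a reduced word or
into an element of $F_1$ or $F_2$. This increases neither its length nor its
number of pairs. If $w$ is reduced, the normal form theorem \cite[IV.2]{LS}
shows that no product $y_lx_{l+1}\cdots y_{l'}$ with $l\le l'$ lies in
$F_1\subset\pi$. In particular $w\notin F_1$.

We use some standard facts from hyperbolic geometry. A nontrivial
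$\gamma\in\pi$ is not conjugate to its inverse. Its centralizer is generated by
an element $\gamma_0$ with $\gamma=\gamma_0^{j(\gamma)}$, $j(\gamma)\ge1$. Its
conjugacy class contains a word of length at most $C\ell(\gamma)$. There are at
most $Ce^x$ conjugacy classes with $\ell\le x$.

For $\rho\in G^k=\Hom(F,G)$ put $T_w=\tr\rho(w)$. On $\Hom(\pi,G)$ this depends
only on the conjugacy class of $w$ in $\pi$. For $z=\sum z(g)g\in\R F$ we write
$z^*=\sum z(g)g^{-1}$ and $\Ad z=\sum z(g)\Ad\rho(g)$. The operator $\Ad z$ acts
on $\g$ and on $\g\otimes\mathbb C$.

\subsection{Witten's volume and Haar measure}
On the part of $\Hom(\pi,G)=r^{-1}(1)$ where the word map $r:G^k\to G$ is a
submersion, let $\tilde\mu$ be the quotient of normalized Haar measure on $G^k$
by normalized Haar measure on $G$. The cell decomposition of $\Si$ with one
vertex, $k$ edges and one face has the differential of $r$ as its second
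coboundary map. Computing the torsion with this decomposition shows that
$\vol_W$ is the pushforward of $N\vol(G)^{k-2}\tilde\mu$; see \cite{W,Liu}. We
omit Witten's powers of $2\pi$. Since torsion is a topological invariant, $\mu$
is invariant under homeomorphisms of $\Si$. We also write $\mu$ for the
normalization of $\tilde\mu$, and $\E$ for expectation with respect to it.

Let $d_\alpha$ and $f_\alpha\in\{0,\pm1\}$ be the dimension and the
Frobenius-Schur indicator of an irreducible representation $\alpha$ of $G$.

\begin{lm}\label{haar}
The total mass of $\tilde\mu$ is $z_N=\sum_\alpha f_\alpha^kd_\alpha^{2-k}$,
which tends to $1$. If an event $E$ depends only on $\rho|_{F_1}$, or only on
$\rho|_{F_2}$, then $\mu(E)\le C\,\mathrm{Haar}(E)^{1/2}$.
\end{lm}

\begin{proof}
Let $k_1=2$ and $k_2=k-2$. From
$\int\chi_\alpha(a^2g)\,da=f_\alpha\chi_\alpha(g)/d_\alpha$ we see that the Haar
average of $\chi_\alpha(\rho(c_s))$ is $f_\alpha^{k_s}d_\alpha^{1-k_s}$. By
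\cite{GLM}, $\sum_\alpha d_\alpha^{-2}\to1$. Hence $z_N\to1$, and the law of
$\rho(c_s)$ has a density $Z_s$ which is bounded in $L^2(G)$.

In particular the critical set of the analytic map $c_s$ has measure zero. Let
$U\subset r^{-1}(1)$ be the set where both $c_1$ and $c_2$ are submersions. By
the coarea formula, $\tilde\mu|_U$ has mass
$\int Z_1(g)Z_2(g^{-1})\,dg=z_N$. Its marginal on $\Hom(F_1,G)$ has density
$Z_2(\rho(c_1)^{-1})$, and similarly for $F_2$.

Let $p_t$ be the heat kernel of $G$, and let $0\le\varphi\le1$ be continuous with
compact support in the set where $r$ is a submersion. Expanding $p_t$ in
characters gives
\[
\int\varphi\,d\tilde\mu=\lim_{t\to0}\int_{G^k}\varphi\,p_t(r)
\le\lim_{t\to0}\int_{G^k}p_t(r)=z_N .
\]
So $\tilde\mu$ is carried by $U$. The last assertion now follows from the
Cauchy-Schwarz inequality.
\end{proof}

It follows that almost every $\rho$ is irreducible, and that
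$\vol_W(\M_N)=N\vol(G)^{k-2}z_N$. This is Witten's formula.

We recall the concentration inequality for Haar measure
\cite[Section 4.4]{AGZ}. If a real function $\varphi$ on a product of copies of
$G$ is 1-Lipschitz for the Hilbert-Schmidt distance, then
\begin{equation}\label{conc}
\mathrm{Haar}\bigl(|\varphi-\textstyle\int\varphi|>t\bigr)\le2e^{-cNt^2}.
\end{equation}
Let $Q=\Ad(a_1+a_1^{-1}+a_2+a_2^{-1})$. Under Haar measure, the operator norm
$\|Q\|$ converges in probability to $2\sqrt3<7/2$ \cite{Ha,BC}. It is Lipschitz
with a constant independent of $N$. So (\ref{conc}) and Lemma \ref{haar} give
\begin{equation}\label{gap}
\mu(\mathcal G)\ge1-Ce^{-cN},\qquad\text{where }\ \mathcal G=\{\|Q\|\le7/2\}.
\end{equation}

\subsection{The ratio of determinants}
Let $\Delta_q$ be the Laplacian on $q$-forms with values in $\Ad\rho$. The
Cheeger-Müller theorem says that the Reidemeister and Ray-Singer metrics on the
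determinant of the cohomology of a flat orthogonal bundle coincide. It does not
require orientability \cite{BZ}. In our situation it gives Witten's relation
\cite[(2.38)]{W},
\[
R=\bigl(\det\Delta_2/\det\Delta_0\bigr)^{1/2}.
\]
The Hodge star identifies $\Delta_2$ with the Laplacian on sections of
$\Ad\rho$ twisted by the orientation character. Write both heat kernels as sums
over $\pi$. The orientation preserving elements cancel in the difference, and the
character of $\Ad\rho$ is $|T_\gamma|^2-1$. Hence
\begin{equation}\label{heat}
\begin{aligned}
\log R&=\frac12\int_0^\infty
\bigl(\Tr e^{-t\Delta_0}-\Tr e^{-t\Delta_2}\bigr)\frac{dt}t\\
&=\int_0^\infty\sum_{[\gamma]\text{ one-sided}}
\bigl(|T_\gamma|^2-1\bigr)I_t(\gamma)\,\frac{dt}t .
\end{aligned}
\end{equation}
The sum is over conjugacy classes. By Appendix A, with $\ell=\ell(\gamma)$ and
$j=j(\gamma)$,
\begin{equation}\label{orb}
I_t(\gamma)=\frac{\ell/j}{2\cosh(\ell/2)}\,
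\frac{e^{-t/4-\ell^2/4t}}{\sqrt{4\pi t}},\qquad
\int_0^\infty I_t(\gamma)\frac{dt}t=\frac1{j(e^\ell+1)} .
\end{equation}

Put $L=(\log N)^2$ and $t_N=(\log N)^{3/2}$. For $i=(\gamma,j)\in\mathcal I$,
choose an orientation of $\gamma$ and set
\[
X_i=\frac{T_{\gamma^j}}{\sqrt j},\qquad
\beta_i'=2j\int_0^{t_N}I_t(\gamma^j)\frac{dt}t .
\]
Then $0\le\beta_i'\le\beta_i$, and $\beta_i'\to\beta_i$ as $N\to\infty$. Define
\[
S_N=\sum_{\ell_i\le L}\beta_i'\bigl(|X_i|^2-1/j_i\bigr).
\]

\begin{lm}\label{trunc}
Uniformly on $\mathcal G$, we have $\log R-S_N\to0$.
\end{lm}

\begin{proof}
We first bound $\Delta_0$ and $\Delta_2$ from below. Lift a section of either
bundle to an equivariant function $s$ on the hyperbolic plane. Let $\bar s$ be
its mean on a fixed disc containing a fundamental domain and its translates by
$a_1$ and $a_2$. The Poincar\'e inequality on this disc gives
\[
\|s-\bar s\|\le C\|ds\|,\qquad |\bar s\mp\Ad(a_n)\bar s|\le C\|ds\|\quad(n=1,2),
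\]
with the upper sign for $\Delta_0$ and the lower sign for $\Delta_2$. On
$\mathcal G$,
\[
\sum_{n=1,2}|\bar s\mp\Ad(a_n)\bar s|^2
=4|\bar s|^2\mp\langle Q\bar s,\bar s\rangle\ge\tfrac12|\bar s|^2 .
\]
So $\|s\|\le C\|ds\|$, and both Laplacians are at least $c$. Therefore
$\Tr e^{-t\Delta_q}\le CN^2e^{-ct}$ for $q=0,2$ and $t\ge1$. The range $t>t_N$
thus contributes $o(1)$ to (\ref{heat}).

By (\ref{orb}), the classes with $\ell>L$ contribute at most
$CN^2\sum_{n\ge L}ne^{n-n^2/8t_N}=o(1)$ in the range $t\le t_N$. What remains is
$S_N$, since each $i$ accounts for the two classes $\gamma^{\pm j}$.
\end{proof}

\section{Wilson loops and Haar measure}

\subsection{Vector fields on $G^k$}
A complex vector field on $G^k$ is a $k$-tuple $v=(v_n)$ of traceless matrix
functions, which moves $\rho(a_n)$ in the direction $v_n\rho(a_n)$. Let
$\partial_n:\Z F\to\Z F$ be the Fox derivatives, determined on $F$ by
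$\partial_na_{n'}=\delta_{nn'}$ and
$\partial_n(gh)=\partial_ng+g\,\partial_nh$. Then $v$ moves $\rho(h)$ in the
direction
\begin{equation}\label{fox}
\Bigl(\sum_n\Ad(\partial_nh)v_n\Bigr)\rho(h).
\end{equation}
Let $[h]$ denote the traceless part of $\rho(h)$. An orthonormal basis
$(e_\alpha)$ of $\g$ satisfies $\sum e_\alpha Me_\alpha=-\tr M+M/N$. So the
field with $v_n=[h]$ and all other components zero has divergence
\begin{equation}\label{div}
\dv v=\sum_{x\in F}(\partial_nh)(x)\Bigl(T_xT_{x^{-1}h}-\frac{T_h}N\Bigr)
\end{equation}
with respect to Haar measure.

For $x\in F_1$ let $\partial x$ be the row $(\partial_1x,\partial_2x)$, and put
$D=\partial c_1=(1+a_1,\ a_1^2(1+a_2))$. Then
\[
DD^*=a_1^2\bigl(4+a_1+a_1^{-1}+a_2+a_2^{-1}\bigr)a_1^{-2}=8(1-P),
\]
where $P\in\R F_1$ has $\ell^1$ norm $1$. If $\|Q\|\le15/4$, then
$\|\Ad P\|\le31/32$. The same bound holds for $P$ on $\ell^2(F_1)$, where the sum
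of the generators and their inverses has norm $2\sqrt3$. In both settings the
series
\begin{equation}\label{theta}
\theta=(\partial x)^*-\frac18\sum_{n\ge0}D^*P^nD(\partial x)^*
\end{equation}
converges geometrically. It defines a column $(\theta_1,\theta_2)$ with
$D\theta=0$. Let $\kappa(x)$ be the coefficient of the identity in
$\partial x\cdot\theta\in\ell^2(F_1)$.

\begin{lm}\label{kappa}
If $x\in F_1$ is not a power of $c_1$, then $\kappa(x)\ge1/3$.
\end{lm}

\begin{proof}
By construction, $\kappa(x)$ is the squared distance in $\ell^2(F_1)^2$ from
$\partial x$ to the subspace $\{\psi D:\psi\in\ell^2(F_1)\}$. The elements
$b_1=a_1$ and $b_2=a_1^2a_2a_1^{-2}$ are a basis of $F_1$. Multiplying the second
coordinate on the right by $a_1^{-2}$ turns $\psi D$ into
$(\psi(1+b_1),\psi(1+b_2))$. After a change of sign on the words with an odd
number of letters, this is the gradient of $\psi$ on the Cayley tree of
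$b_1,b_2$.

Under the same identifications $\partial x$ becomes an integer 1-form with finite
support on the tree. It is therefore the gradient of an integer function
$\psi_x$, which induces a locally constant function on the space of ends. Suppose
the induced function is constant. Then $\partial x=\psi D$ for some
$\psi\in\Z F_1$. Fox's formula $x-1=\sum\partial_nx\,(a_n-1)$ gives
$x-1=\psi(c_1-1)$. Projecting to $\Z[F_1/\langle c_1\rangle]$, we find that $x$
is a power of $c_1$, a contradiction.

So the induced function is not constant. Take a vertex, as far from the origin as
possible, such that this function is not constant on the ends lying beyond it.
This vertex has two branches on whose ends the function takes different constant
values. Consider the unit flow that comes from infinity along one branch and
leaves along the other, dividing equally at each further vertex. It is orthogonal
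to all gradients of $\ell^2$ functions, its squared norm is
$2\sum_{n\ge0}3^{-n}=3$, and its pairing with $d\psi_x$ is a nonzero integer. The
Cauchy-Schwarz inequality gives the claim.
\end{proof}

\subsection{The loop equation}
Let $w$ be a reduced word (\ref{word}) of polylogarithmic length, and form
$\theta$ with $x=x_1$. On the set $\{\|Q\|<15/4\}$ define
\[
v_n=\Ad(\theta_n)[w]\quad(n=1,2),\qquad v_n=0\quad(n>2).
\]
By mollifying a Lipschitz function, choose a smooth $\chi$ on $G^k$ which equals
$1$ where $\|Q\|\le3.6$ and vanishes where $\|Q\|\ge3.7$, with first and second
derivatives bounded by $N^C$. Put $V=\chi v$.

Since $D\theta=0$, the field $V$ preserves $\rho(c_1)$, and hence $\rho(r)$. On
its support $r$ is a submersion, because $\Ad(DD^*)$ is invertible there. So its
divergence with respect to $\tilde\mu$ is its divergence on $G^k$. For every
smooth $\Phi$ we obtain
\begin{equation}\label{ibp}
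\E[\Phi\dv V]=-\E[V\Phi].
\end{equation}

Let $\theta'$ be the result of keeping the terms $n\le L$ in (\ref{theta}), and
define $v'$ and $\kappa'$ from it as before. The $\ell^1$ norm of $\theta'$ is
polylogarithmic, and its support consists of elements of $F_1$ of length at most
$C(|w|+L)$. The $n$-th term of the series for $v$, and its first two derivatives,
are $O(N^Cn^2(31/32)^n)$. So $v-v'$ and its first two derivatives are smaller
than any power of $N$. Also $\kappa'\ge1/4$, by Lemma \ref{kappa}. Finally, $V$
and its first two derivatives are bounded by $N^C$ everywhere.

\begin{lm}\label{loop}
The following identities hold on $\mathcal G\cap\Hom(\pi,G)$. In each of them,
the sum of the absolute values of the coefficients $\lambda$ is polylogarithmic.
\begin{enumerate}
\item[(i)] We have
\[
\dv V=\kappa'NT_w+\sum\lambda_{\gamma,\gamma'}T_\gamma T_{\gamma'}+O(N^{o(1)}).
\]
Here $\gamma$ and $\gamma'$ are nontrivial in $\pi$ and have length at most
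$C(|w|+L)$. In each term, one of them is conjugate to a word with at most $m/2$
pairs which obeys the same length bound.
\item[(ii)] Suppose that $w=w_0^j$, where $w_0$ is a reduced word generating the
centralizer of $w$ in $\pi$. Let $w'$ be a word of polylogarithmic length. Put
$\epsilon=1$ if $w'$ is conjugate to $w^{-1}$ in $\pi$, and $\epsilon=0$
otherwise. Then
\[
VT_{w'}=-\epsilon j\kappa'N+\sum\lambda_\gamma T_\gamma
+\lambda_0\frac{T_wT_{w'}}N+O(1),
\]
where the $\gamma$ are nontrivial in $\pi$ and of polylogarithmic length.
\end{enumerate}
\end{lm}

\begin{proof}
We may replace $V$ by $v'$, whose components are
$v'_n=\sum_g\theta_n'(g)[gwg^{-1}]$. Put $u_l=x_1y_1\cdots x_{l-1}y_{l-1}$, with
$u_1=1$. For $h=gwg^{-1}$ and $n=1,2$ we have
\[
\partial_nh=(\partial_ng-h\,\partial_ng)+\sum_{l=1}^mgu_l\,\partial_nx_l .
\]

(i) Apply (\ref{div}). The terms $T_h/N$ contribute $O(N^{o(1)})$. The other
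terms are of three kinds, and in each $s$ denotes an element of $F_1$.

The first bracket gives terms $T_sT_{s^{-1}h}-T_{hs}T_{s^{-1}}$. These vanish if
$s=1$. If $s\ne1$, then $s$ is nontrivial and has no pairs, and $s^{-1}h$ and
$hs$ are nontrivial because $w\notin F_1$.

The summand $l=1$ gives terms $T_{gs}T_{s^{-1}wg^{-1}}$. The second word is always
nontrivial, and the first lies in $F_1$. The terms with $gs=1$ add up to
\[
NT_w\sum_{n,s}(\partial_nx_1)(s)\,\theta_n'(s^{-1})=\kappa'NT_w .
\]

A summand $l\ge2$ gives terms $T_{gu_ls}\,T_{s^{-1}x_ly_l\cdots x_my_mg^{-1}}$.
Both words are nontrivial by the normal form theorem. After cyclic permutation
they have $l-1$ and $m-l+1$ pairs, and one of these numbers is at most $m/2$.

(ii) By (\ref{fox}),
\[
v'T_{w'}=\sum_{n,s,g}(\partial_nw')(s)\,\theta_n'(g)
\Bigl(T_{sgw(sg)^{-1}w'}-\frac{T_wT_{w'}}N\Bigr).
\]
If $\epsilon=0$, none of the words $sgw(sg)^{-1}w'$ is trivial. If $\epsilon=1$,
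we may take $w'=w^{-1}$, since $V$ is tangent to $\Hom(\pi,G)$. Differentiating
the inverse of $\rho(w)$ then gives the same formula with $-\partial_nw$ in place
of $\partial_nw'$. A word is now trivial exactly when
$sg\in\langle w_0\rangle$.

Write $\partial_nw=\sum_lu_l\,\partial_nx_l$. The cosets $u_lF_1$ are consecutive
vertices of their type on the axis of $w_0$ in the Bass-Serre tree, and $w_0$
shifts these vertices by $m/j$ places. So $u_lF_1$ meets $\langle w_0\rangle$ only
when $l=1+\nu m/j$ with $0\le\nu<j$. In that case the intersection is the single
element $u_l=w_0^\nu$, and $x_l=x_1$. Each of these $j$ values of $l$ therefore
contributes $-\kappa'N$.
\end{proof}

\subsection{The size of Wilson loops}

\begin{pro}\label{size}
Fix $A>0$. With $\mu$-probability at least $1-\exp(-N^{0.54})$, we have
$|T_\gamma|\le N^{0.3}$ for every nontrivial $\gamma\in\pi$ of length at most
$(\log N)^A$.
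\end{pro}

\begin{proof}
There are $\exp(N^{o(1)})$ words of polylogarithmic length, so we may take union
bounds over them.

\emph{Words without pairs.} Consider Haar measure on $\Hom(F_s,G)$. Let $H(n)$ be
the largest value of $|\int T_\gamma|$ over nontrivial $\gamma\in F_s$ with at
most $n$ letters. Such a $T_\gamma$ is $n\sqrt N$-Lipschitz, so (\ref{conc}) gives
$\int|T_\gamma|\le H(n)+Cn$.

To bound $H(n)$, we may assume that $\gamma$ is cyclically reduced and, after
inverting and rotating it, that it begins with a generator $a$. Take the field
whose $a$-component is $[\gamma]$. Its divergence (\ref{div}) has integral zero.
The term $x=1$ gives $NT_\gamma$. In every other term both $x$ and
$x^{-1}\gamma$ are nontrivial, and one of them has at most $n/2$ letters.
Bounding the other trace by $N$, we get
\[
H(n)\le n\bigl(H(\lfloor n/2\rfloor)+Cn\bigr),\qquad H(0)=0 .
\]
Hence $H(n)=N^{o(1)}$ when $n$ is polylogarithmic. By (\ref{conc}) and Lemma
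\ref{haar}, the following holds outside an event of $\mu$-probability
$\exp(-N^{0.55})$: every nontrivial $\gamma$ in $F_1$ or $F_2$ of polylogarithmic
length has $|T_\gamma|\le N^{0.28}$.

\emph{The divergence is small.} Let $w$ be reduced, and put $\Xi=\dv V$ and
$\Theta=|V\Xi|+|V\overline\Xi|$. On $\mathcal G$ the components of $v'$ have
polylogarithmic operator norm. So $|VT_\gamma|\le N^{1+o(1)}$ there, for every
word $\gamma$ of polylogarithmic length. By (\ref{div}) it follows that
$\Theta\le N^{2+o(1)}$ on $\mathcal G$, while $\Theta\le N^C$ everywhere. For
$p=\lceil N^{0.55}\rceil$, (\ref{gap}) then gives $\|\Theta\|_p\le N^{2+o(1)}$.

Apply (\ref{ibp}) to $\Phi=\Xi^{p-1}\overline\Xi^{\,p}$. This yields
$\E|\Xi|^{2p}\le p\,\E[|\Xi|^{2p-2}\Theta]$, and so
$\|\Xi\|_{2p}^2\le p\|\Theta\|_p$ by H\"older's inequality. By Markov's
inequality and a union bound, the following holds outside an event of probability
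$\exp(-N^{0.55})$: we have $|\dv V|\le N^{1.28}$ for every reduced $w$ of
polylogarithmic length.

\emph{Induction.} Work on $\mathcal G$, outside the two exceptional events. Let
$M(m,n)$ be the largest $|T_\gamma|$ over nontrivial classes represented by a word
of length at most $n$ with at most $m$ pairs. In Lemma \ref{loop}(i), bound the
trace with the larger number of pairs by $N$. For polylogarithmic $n\ge L$ this
gives
\[
M(m,n)\le5N^{0.28}+\Lambda\,M(\lfloor m/2\rfloor,Cn),\qquad M(0,n)\le N^{0.28},
\]
where $\Lambda$ is polylogarithmic. Start from polylogarithmic $m$ and $n$. After
$O(\log\log N)$ steps we reach $m=0$, and the lengths are still polylogarithmic.
The total loss is $\Lambda^{O(\log\log N)}=N^{o(1)}$. Together with (\ref{gap}),
this proves the proposition.
\end{proof}

\subsection{Gaussian integration by parts}
Let $\Phi$ be a smooth function of the complex variables $T_\gamma$, where
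$\gamma$ runs over the nontrivial classes with $\ell(\gamma)\le L$. We regard
$T_{\gamma^{-1}}$ as the conjugate variable $\overline{T_\gamma}$, and put
$|d\Phi|=\sum_\gamma|\partial\Phi/\partial T_\gamma|$.

\begin{pro}\label{stein}
For every nontrivial class $\gamma$ with $\ell(\gamma)\le L$,
\begin{multline*}
\Bigl|\E[T_\gamma\Phi]
-j(\gamma)\,\E\Bigl[\frac{\partial\Phi}{\partial T_{\gamma^{-1}}}\Bigr]\Bigr|\\
\le N^{-0.39}\,\E|\Phi|+N^{-0.69}\,\E|d\Phi|
+e^{-N^{0.53}}\sup_{\M_N}\bigl(|\Phi|+|d\Phi|\bigr).
\end{multline*}
\end{pro}

\begin{proof}
Suppose first that $\gamma$ is not conjugate into $F_1$ or $F_2$. Then it is
represented by a word $w=w_0^j$ as in Lemma \ref{loop}(ii), of length at most
$CL$. On the intersection of $\mathcal G$ with the event of Proposition
\ref{size}, Lemma \ref{loop} gives
\begin{align*}
\dv V&=\kappa'NT_\gamma+O(N^{0.6+o(1)}),\\
V\Phi&=-j\kappa'N\frac{\partial\Phi}{\partial T_{\gamma^{-1}}}
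+O(N^{0.3+o(1)})\,|d\Phi| .
\end{align*}
The complementary event has probability at most $2\exp(-N^{0.54})$. On it,
$\dv V$ and the derivatives $VT_{w'}$ are bounded by $N^C$. Substituting in
(\ref{ibp}) and dividing by $\kappa'N$ gives the claim.

Since $k\ge4$, the surface $\Si$ has a pseudo-Anosov homeomorphism \cite{Pe}. The
simple curve $c_1$ and its image under a high power of this homeomorphism fill
$\Si$, so no nontrivial class can be homotoped off both. Hence there is a single
homeomorphism which takes every nontrivial class conjugate into $F_1$ or $F_2$ to
a class that is conjugate into neither. It preserves $\mu$ and $j(\cdot)$, and it
changes lengths by a bounded factor, which does not affect the argument above.
This settles the remaining classes.
\end{proof}

Take finitely many classes, no two equal or inverse. Let $U$ be a real linear
combination of the real and imaginary parts of their traces. Proposition
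\ref{stein} applied to $\Phi=e^{\sqrt{-1}\,tU}$ shows that
\[
\frac{d}{dt}\E\,e^{\sqrt{-1}\,tU}=-t\,\varsigma^2\,\E\,e^{\sqrt{-1}\,tU}+o(1),
\]
locally uniformly in $t$. Here $\varsigma^2$ is the variance that $U$ would have
if the $T_\gamma/\sqrt{j(\gamma)}$ were independent standard complex Gaussian
variables. Therefore, under $\mu$,
\begin{equation}\label{clt}
\bigl(T_\gamma/\sqrt{j(\gamma)}\bigr)_\gamma\ \longrightarrow\
\text{independent standard complex Gaussians.}
\end{equation}

\section{The Riemannian volume}

\subsection{Exponential moments}
Fix an integer $n_0$, and divide the indices $i$ with $\ell_i\le L$ into shells.
Shell $0$ consists of those with $\ell_i\le n_0$. For $n>n_0$, shell $n$ consists
of those with $n-1<\ell_i\le n$. With $i$ running over shell $n$, put
\[
Y_n=\sum\beta_i'|X_i|^2,\qquad B_n=\sum\beta_i',\qquad b_n=\max\beta_i' .
\]
For $n>n_0$ we have $B_n\le C$ and $b_n\le2e^{1-n}$, with $C$ independent of
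$n_0$. Also $B_0$ is bounded in $N$, and $b_0\le\beta_*:=\max_i\beta_i<1$. We can
write
\[
S_N=\sum_n(Y_n-B_n)+e_N,\qquad e_N=\sum_{\ell_i\le L}\beta_i'(1-1/j_i).
\]
Only indices with $j_i\ge3$ contribute to $e_N$, so $e_N$ converges to the finite
sum $\sum\beta_i(1-1/j_i)$.

Choose a smooth function $\sigma$ on $[0,\infty)$ with $0\le\sigma'\le1$, with
$\sigma(y)=y$ for $y\le2\sqrt N$, and with $\sigma\le2\sqrt N+1$.

\begin{lm}\label{exp}
Let $Y,B,b$ belong to any one shell. Then $\E Y=B+O(N^{-1/20})$. If
$0\le t\le(\log N)^5$ and $tb<1$, then
\[
\E\,e^{t(\sigma(Y)-B)}\le\exp\frac{t^2Bb+N^{-1/20}}{1-tb}.
\]
\end{lm}

\begin{proof}
Let $f(Y)=e^{t\sigma(Y)}$. Then $0\le f'\le tf$ and
$1\le f\le\exp(N^{0.51})$. Apply Proposition \ref{stein} to
$\Phi=\overline{X_i}f(Y)$. On the event of Proposition \ref{size} we have
$|\Phi|\le N^{0.3}f$ and $|d\Phi|\le N^{0.6+o(1)}f$. The complementary event makes
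a negligible contribution, because of the bound on $f$. Hence
\[
\E\bigl[|X_i|^2f\bigr]=\E f+\beta_i'\,\E\bigl[|X_i|^2f'\bigr]
+O(N^{-0.08})\,\E f .
\]
Multiply by $\beta_i'$ and sum over the shell. The case $t=0$ gives the first
assertion. In general we obtain
\[
(1-tb)\,\E[Yf]\le(B+N^{-0.07})\,\E f .
\]
Since $\sigma(Y)\le Y$, this says that
$\frac d{dt}\log\E f\le(B+N^{-0.07})/(1-tb)$. Integrating from $0$ to $t$ gives
the second assertion.
\end{proof}

Put $S_N'=\sum_n(\sigma(Y_n)-B_n)+e_N$.

\begin{lm}\label{ui}
If $n_0$ is large enough, there is $p>1$ with $\sup_N\E\,e^{pS_N'}<\infty$.
\end{lm}

\begin{proof}
Choose $p,q_0>1$ with $pq_0\beta_*<1$. Choose $K$ with
$1/q_0+\sum_{n\ge1}1/(Kn^2)\le1$, and put $q_n=Kn^2$. Take $n_0$ so large that
$pq_nb_n\le1/2$ for all $n>n_0$. H\"older's inequality and Lemma \ref{exp} give
\[
\log\E\,e^{pS_N'}
\le pe_N+\sum_n\frac1{q_n}\log\E\,e^{pq_n(\sigma(Y_n)-B_n)}
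\le C+C\sum_{n>n_0}n^2e^{-n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(a) Let $n_0$ be large and $n>n_0$. Lemma \ref{exp} with $t=n^2$ gives
$\E\,e^{n^2(\sigma(Y_n)-B_n)}\le C$. It follows that
\[
\E(\sigma(Y_n)-B_n)_+\le Cn^{-2},\qquad \mu(Y_n>2\sqrt N)\le Ce^{-\sqrt N}.
\]
Now $Y_n\le CN^2$ and $\E Y_n=B_n+O(N^{-1/20})$. Hence
$\E|Y_n-B_n|\le Cn^{-2}+CN^{-1/20}$. There are at most $L+1$ shells, so
\[
\limsup_{N\to\infty}\ \E\Bigl|\sum_{n>n_0}(Y_n-B_n)\Bigr|\le\frac C{n_0}.
\]

By (\ref{clt}), $Y_0-B_0$ converges in law to
$\sum_{\ell_i\le n_0}\beta_i(|\xi_i|^2-1)$. As $n_0\to\infty$ this series
converges almost surely, because $\sum\beta_i^2<\infty$. So $S_N$ converges in law
to $\log R_\infty$, jointly with any finite set of Wilson loops. By Lemma
\ref{trunc} and (\ref{gap}), the same is true of $\log R$.

(b) Fix $n_0$ and $p$ as in Lemma \ref{ui}. Recall that $\sum B_n=O(L)$ and that
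all $Y_n$ are nonnegative.

Suppose that $\rho\in\mathcal G$ and $R>e^{\sqrt N}$. Then $S_N>\sqrt N-1$. If all
$Y_n\le2\sqrt N$, then $S_N'=S_N$. Otherwise $S_N'\ge2\sqrt N-O(L)$. In both cases
$S_N'>\sqrt N-1$. By Lemma \ref{ui} and (\ref{gap}),
\[
\mu(\M_N\setminus\M_N')\le Ce^{-p\sqrt N}+Ce^{-cN}\le e^{-\sqrt N}.
\]

On $\mathcal G\cap\M_N'$ we have $S_N\le\sqrt N+1$. This forces every $Y_n$ to be
at most $2\sqrt N$, so $S_N=S_N'$ and $R\le Ce^{S_N'}$. Off $\mathcal G$, the
integral of $R^p1_{\M_N'}$ is at most $Ce^{p\sqrt N-cN}$. Thus $R1_{\M_N'}$ is
bounded in $L^p(\mu)$, and by (a) it converges in law to $R_\infty$. Consequently
\[
\frac{\vol_R(\M_N')}{\vol_W(\M_N)}=\E\bigl[R1_{\M_N'}\bigr]
\longrightarrow\E R_\infty .
\]

The partial products of $R_\infty$ are also bounded in $L^p$, since
$p\beta_*<1$ and $\sum\beta_i^2<\infty$. Each $|\xi_i|^2$ is an exponential
variable of mean one. Therefore
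\[
\E R_\infty=\prod_{i\in\mathcal I}\frac{e^{-\beta_i/j_i}}{1-\beta_i}.
\]
This is $\mathcal Z(\Si)$, because $(1-\beta_i)^{-1}=\coth(\ell_i/2)$.

(c) We use the joint convergence in (a) and the $L^p$ bound in (b). They show that
the Wilson loops converge, under the normalized Riemannian measure on $\M_N'$, to
the Gaussian variables of (\ref{clt}) with their law reweighted by
$R_\infty/\E R_\infty$. This weight is a product over the one-sided classes. It
preserves independence and leaves the two-sided classes unchanged. It replaces the
density $e^{-|\xi_i|^2}$ by a multiple of $e^{-(1-\beta_i)|\xi_i|^2}$, whose
variance is $\coth(\ell_i/2)$. \qed

\begin{rem}
The particular choice of $\M_N'$ is not important. By the $L^p$ bound, the limits
in (b) and (c) are the same for any subsets of $\M_N'$ whose $\mu$-measure tends
to $1$.
\end{rem}

\begin{rem}
Part (c) describes the dependence on the metric completely. The limiting variances
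give the length of every one-sided geodesic. If $\delta$ is two-sided and $\gamma$
is one-sided, then $\gamma\delta^n$ is one-sided and
$\ell(\delta)=\lim\ell(\gamma\delta^n)/n$. So the variances determine the marked
length spectrum, and with it the conformal structure of $\Si$ up to isotopy.
Witten's measure does not see this structure at all. The Riemannian measure
retains all of it, even in the limit of infinite rank.
\end{rem}

\appendix
\section{An orbital integral}

We prove (\ref{orb}). Let $\gamma=\gamma_0^j$ have translation length $\ell$, and
write the heat kernel of the hyperbolic plane as $h_t(\cosh d)$, where $d$ is the
distance. Then $I_t(\gamma)$ is the integral of $h_t(\cosh d(z,\gamma z))$ over a
fundamental domain for $\langle\gamma_0\rangle$.

Use Fermi coordinates $(s,u)$ along the axis of $\gamma$. The area element is
$\cosh u\,ds\,du$, and the strip $0\le s<\ell/j$ is a fundamental domain. A
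translation sends $(s,u)$ to $(s+\ell,u)$, and a glide reflection sends it to
$(s+\ell,-u)$. Therefore
\[
\cosh d(z,\gamma z)=\cosh\ell+(\cosh\ell\mp1)\sinh^2u,
\]
with the upper sign for a translation and the lower sign for a glide reflection.
The substitution $y=\sqrt{\cosh\ell\mp1}\,\sinh u$ turns the integral into
\[
\frac{\ell/j}{\sqrt{\cosh\ell\mp1}}\int_\R h_t(\cosh\ell+y^2)\,dy .
\]
For a translation, this is the familiar term of Selberg's trace formula
\cite[Chapter 9]{Bu},
\[
\frac{\ell/j}{2\sinh(\ell/2)}\,\frac{e^{-t/4-\ell^2/4t}}{\sqrt{4\pi t}} .
\]
For a glide reflection we need only replace $\sinh(\ell/2)$ by $\cosh(\ell/2)$.
This proves the first formula in (\ref{orb}). The second follows from
\[
\int_0^\infty\frac{e^{-t/4-\ell^2/4t}}{\sqrt{4\pi t}}\,\frac{dt}t
=\frac{e^{-\ell/2}}\ell .
\]

\end{document}
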